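\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Generic knots, their mutants and one $SU(3)_q$ invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jones polynomial is shown to determine a knot up to mutation, among knots of no greater twist number, whenever the sizes of its twist regions avoid finitely many hyperplanes. A single $SU(3)_q$ invariant then separates all the mutants, if the knot is a Montesinos knot or its rational tangles each have at least three twist regions. The same invariant separates the mutants for almost every choice of rational tangles in any prime diagram.
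\end{abstract}

\section{Introduction}

Mutant knots share their Homfly and Kauffman polynomials and all their $SU(2)_q$ invariants \cite{MT}. They also share any quantum invariant whose module has a multiplicity-free tensor square \cite{MC}. Morton and Ryder \cite{MR} found that $SU(3)_q$ escapes this pattern, by separating the Conway and Kinoshita--Terasaka knots with a $15$--dimensional module. Many more pairs have since been separated by calculation \cite{Mo,NRS,Bi}. These calculations leave open whether the invariants separate mutants as a rule, and whether knots with equal invariants must normally be equal.

In this paper we answer both questions for generic members of families of knots with diagrams of arbitrary shape. Just two polynomials are needed. One is the Jones polynomial, and we prove that mutation is generically its only failure. The other is the $SU(3)_q$ invariant for the $27$--dimensional module, which then identifies the knot within its mutation class. We know of no earlier theorem in which a fixed quantum invariant separates all the members of mutation classes of unbounded size and arbitrary shape.

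\subsection{Background}

Knots are unoriented and are taken up to isotopy. A \emph{mutation} cuts out a ball meeting the knot in two arcs and replaces it after a rotation through $\pi$ about one of three perpendicular axes. Rational tangles are unchanged by these rotations.

A connected $4$--valent graph in $S^2$ is \emph{prime} if it has at least two vertices and no simple closed curve meets it in just two points of edges, with vertices on both sides. Equivalently it is $4$--edge-connected.

A \emph{template} $\Gamma$ is a connected $4$--valent graph in $S^2$ in which one smoothing at each vertex is called \emph{parallel} and the other \emph{capped}. Write $I$ for its set of vertices and $t=|I|$. For $n\in\Z^I$ we get a link diagram $K(\Gamma,n)$ by putting $n_e$ right-handed half twists in the two strands of the parallel smoothing at each vertex $e$. The \emph{twist number} of a knot is the least $t$ for which it arises in this way. A template is \emph{twist-reduced} if no simple closed curve meets it in just two vertices, cutting across the parallel strands at each. Such a curve would allow two twist regions to be merged by a flype.

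The \emph{rational template} of length $\ell$ starts with one twist region and adds $\ell-1$ more, each twisting two adjacent ends, horizontally and vertically in turn. It gives Conway's rational tangles $a_1a_2\dots a_\ell$. Suppose that $\Gamma$ is made by substituting a rational template for each vertex of a prime graph $\Sigma$, which we call the \emph{skeleton}.
\begin{itemize}
\item We call $\Gamma$ \emph{long} if each of these rational templates has length at least $3$. The skeleton is then arbitrary.
\item We call $\Gamma$ a \emph{Montesinos template} if $\Sigma$ is a necklace of vertices joined by double edges, and none of the rational templates is a single twist region along the necklace. The lengths are then arbitrary, so pretzel knots are included.
\end{itemize}

Finally, $n$ is \emph{$M$--generic} if $|k\cdot n|>M$ for every non-zero $k\in\Z^I$ with all $|k_e|\le M$. This excludes the integer points of finitely many hyperplanes. The excluded proportion of the cube $[-N,N]^I$ is $O(1/N)$.

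\subsection{Choice of invariant and method}

Let $V$ be the $27$--dimensional module with Young diagram $[4,2]$, and write $J$ for the $SU(3)_q$ knot invariant coloured by $V$. The choice is suggested by Morton \cite{Mo}. He showed that certain symmetric mutants, including pretzel knots, cannot be separated by diagrams with fewer than six cells, and he separated examples by a computer calculation with $V$. The useful feature is that the symmetric square of $V$ has exactly one repeated summand.

We make no machine calculations. It is known that a knot polynomial breaks into separate blocks of coefficients when twist regions become long \cite{CK}. For generic $n$ every block can be read off individually. The blocks of the Jones polynomial amount to a weighted Tutte polynomial, as in \cite{Tr}, and we show that they determine the matroid of the template. The blocks of $J$ can be evaluated at $q=1$, where they become contractions of $SU(3)$ tensors. One non-zero commutator of $2\times2$ matrices then suffices to reconstruct the skeleton. This last step uses chord diagrams, whose relation to mutation is described in \cite{Bo,CL}.

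\subsection{The results}

\begin{thm}\label{main}\sl
For each $t$ there is a number $M$ with the following property. Let $\Gamma$ be a prime twist-reduced template with $t$ vertices, let $n$ be $M$--generic, and suppose that $K=K(\Gamma,n)$ is a knot. Let $K'$ be any knot of twist number at most $t$ with the same Jones polynomial as $K$.
\begin{itemize}
\item[\rm(a)] The knot $K'$ is obtained from $K$ by a sequence of mutations.
\item[\rm(b)] If $\Gamma$ is long or Montesinos, and $J(K')=J(K)$, then $K'=K$.
\end{itemize}
When the diagram $K(\Gamma,n)$ is alternating, both conclusions hold for every alternating knot $K'$ with the same Jones polynomial, with no assumption on its twist number.
\end{thm}

Nothing is assumed about the shape of a diagram for $K'$, or about the sizes of its twist regions. In particular (b) separates $K$ from all the other knots obtained by repeated mutation of its template.

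A typical rational tangle has many short twist regions, and so is not covered by theorem \ref{main}. The separation of mutants still holds for these.

\begin{thm}\label{slopes}\sl
Let $\Sigma$ be any prime graph. Fill its vertices with rational tangles of slopes $p_i/q_i$, where $p_i^2+q_i^2\le N^2$, chosen uniformly among the fillings which give a knot $K$. With probability tending to $1$ as $N\to\infty$, the invariant $J$ distinguishes $K$ from every other knot obtained from it by a sequence of mutations along circles meeting the skeleton in four points.
\end{thm}

These results contrast with the theorem of \cite{KL}, that the Jones polynomial and many other invariants detect a random alternating link of large crossing number with probability tending to $0$. That theorem comes from counting mutants, and its diagrams grow in complexity. Here the shape of the diagram is arbitrary but fixed.

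\subsection{Some background to the proofs}

We use the following published results.

\begin{itemize}
\item[(F1)] Two $2$--connected plane graphs with the same labelled cycle matroid are related by Whitney twists and changes of embedding across $2$--vertex cuts. For checkerboard graphs these moves are mutations of the diagram. A $3$--connected planar graph has a unique embedding in $S^2$, up to homeomorphism. See \cite{Wh,Gr}.

\item[(F2)] For an alternating knot, the absolute values of the second and penultimate coefficients of the Jones polynomial add up to the number of twist regions in a twist-reduced alternating diagram \cite{DL}.

\item[(F3)] The module $V$ has an invariant symmetric form, and gives an invariant of unoriented framed tangles. Put $q=s^2$, with $s=e^{h/2}$. At $h=0$ the invariant is ordinary tensor contraction. The $R$--matrix acts by $\pm s^{\theta-16}$ on a summand of $V\otimes V$ with Casimir eigenvalue $\theta$, the sign being $+$ on $S^2V$ and $-$ on $\Lambda^2V$. The projections to these summands reduce to the classical ones at $h=0$. See \cite{Ka,Tu}.

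\item[(F4)] Let $x_a$ be an orthonormal basis of $sl(3)$, let $d_{abc}$ be the symmetric invariant tensor, and put $y_a=\sum d_{abc}x_bx_c$ in the enveloping algebra $U$. The invariant part of $U\otimes U$ is generated by the centres of the two factors together with
\[
Q=\sum x_a\otimes x_a,\quad X=\sum x_a\otimes y_a,\quad X'=\sum y_a\otimes x_a,\quad D=\sum y_a\otimes y_a .
\]
This is the generation theorem of \cite{CPV}, after changing generators by terms of lower degree.

\item[(F5)] Let $\Phi_0$ be a normal subgroup of finite index in a subgroup $\Phi$ of finite index in $PSL(2,\Z)$. The $\Phi_0$--orbits in any one $\Phi$--orbit of slopes $p/q$ have equal positive density, when counted by $p^2+q^2$. This is the usual count by cusp widths; see \cite{Ve}.
\end{itemize}

\subsection{The $27$--dimensional module}

In this subsection we work classically, with $sl(3)$. The tables in \cite{Sl} give the following multiplicities in $V\otimes V$. A bar denotes the dual module.
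\[
\begin{array}{c|ccccccccc}
\text{summand}&1&8&10,\overline{10}&27&35,\overline{35}&64&28,\overline{28}&81,\overline{81}&125\\
\text{Casimir }\theta&0&3&6&8&12&15&18&20&24\\ \hline
S^2V&1&1&0&2&1&1&1&0&1\\
\Lambda^2V&0&1&1&1&1&1&0&1&0
\end{array}
\]

Let $W$ be the space of invariant tensors in $V^{\otimes4}$. We think of the four factors as the ends of a tangle. A \emph{channel} $c$ is one of the three ways of dividing the ends into two pairs. It determines
\begin{itemize}
\item the \emph{matching} $m_c\in W$, which joins the two ends in each pair;
\item the permutation $\rho_c$, which exchanges the two ends in each pair;
\item the Casimir operator $C_c$, acting on the tensor product of either pair.
\end{itemize}
Invariance shows that the sum of the three operators $C_c$ is a scalar on $W$. Let $W_0$ be the subspace fixed by all three $\rho_c$. It contains the matchings, and is preserved by each $C_c$ and by all permutations of the ends.

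To \emph{read} a tensor in the channel $r$ is to regard it as an endomorphism of $V\otimes V$, from one pair of $r$ to the other. The two matchings other than $m_r$ become the identity and the flip $P$. The map $\rho_r$ becomes conjugation by $P$, and the other two maps $\rho_c$ are anti-automorphisms, one of which is the transpose. Thus $W_0$ consists of the symmetric module endomorphisms which commute with $P$. Such an endomorphism has the same eigenvalue on a summand and its dual. The eigenspaces of $C_r$ in $W_0$ therefore have dimensions
\begin{equation}\label{dims}
1,\ 2,\ 1,\ 4,\ 2,\ 2,\ 1,\ 1,\ 1
\end{equation}
in the order of the table, and $\dim W_0=15$.

Only the two copies of $27$ in $S^2V$ allow elements of $W_0$ not to commute. So every commutator in $W_0$ is a multiple of one operator $\Omega$, given by a non-zero antisymmetric $2\times2$ matrix on this block. It satisfies $P\Omega=\Omega$ and $\tr\Omega^2\ne0$.

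For channels $c\ne c'$ we call
\[
\{\,f(C_c)\,m_{c'}\ :\ f\text{ a polynomial}\,\}\subset W_0
\]
a \emph{twist space with axis $c$}. It contains $m_{c'}$. It also contains $m_c$, which spans the kernel of $C_c$ and is not orthogonal to $m_{c'}$.

Identify $\End V$ with $V\otimes V$. Let $E=\sum z_i\otimes z_i^*$, where $z_i$ and $z_i^*$ are dual bases of the submodule $10\oplus\overline{10}$ of $\End V$.

\begin{lem}\label{DE}\sl
The operator $D$ has two distinct eigenvalues on each of the $2$--dimensional multiplicity spaces of $V\otimes V$, and $[D,E]\ne0$. When read in a channel $r\neq c$, a twist space with axis $c$ contains the operators
\[
1,\qquad E,\qquad \alpha D+\beta Q\quad(\alpha\ne0),
\]
after multiplying the whole space by $P$ if necessary.
\end{lem}

\begin{proof}
The algebra $U\otimes U$ maps onto $\End(V\otimes V)$, so its invariant part acts irreducibly on each multiplicity space. The coproduct of the cubic Casimir element $C_3=\sum x_ay_a$ is $C_3\otimes1+1\otimes C_3+3(X+X')$. Hence both $Q$ and $X+X'$ are scalars on each multiplicity space, and by (F4) the operators $X$ and $D$ act irreducibly there. In particular $D$ is not a scalar on a space of dimension $2$. It commutes with $P$, so it is diagonal on these spaces.

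The operators $x_a$ on $V$ are antisymmetric, while the $y_a$ are symmetric and, by what we have just seen, non-zero. They span the two copies of $8$ in $\End V$. Now suppose that $m_c$ is read as the identity. The components of $m_{c'}$ in the eigenspaces $0$, $3$ and $6$ of $C_c$ are the canonical tensors of the corresponding submodules of $\End V$, up to a sign on the antisymmetric parts. They are non-zero multiples of $1$, $\alpha D+\beta Q$ and $E$. This proves the last statement.

To compare $D$ and $E$ put $M_{ab}=x_ay_b-x_by_a$ and $[x_a,y_b]=\sum f_{abc}y_c$. The quadratic Casimir commutes with $y_c$, from which $\sum_a x_a[x_a,y_c]=\frac12\sum_a[x_a,[x_a,y_c]]$. So $\sum_{a,b} f_{abc}x_ay_b$ is a multiple of $y_c$. Expanding, we find that
\[
\sum M_{ab}\otimes M_{ab}=2QD-2XX'+(\text{a multiple of }D).
\]
On the other hand $\Lambda^2sl(3)=8\oplus10\oplus\overline{10}$, and the part of $M_{ab}$ of type $8$ is a multiple of $y_c$. The left-hand side is therefore a combination of $D$ and $E$. Thus $XX'$ is a combination of $QD$, $D$ and $E$.

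Write the multiplicity space of $27$ as $U^+\oplus U^-$, the eigenspaces of $P$, of dimensions $2$ and $1$. The element $C_3$ vanishes on self-dual modules, so here $X'=-X$. Since $PXP=X'$, the operator $X$ carries each of $U^\pm$ into the other. By irreducibility it is zero on neither. Hence $X^2$ has rank one on $U^+$, with image the line $L=XU^-$. If $D$ commuted with $E$ then it would commute with $XX'=-X^2$ and preserve $L$. The subspace $L\oplus U^-$ would then be invariant under both $X$ and $D$, which is impossible.
\end{proof}

\begin{lem}\label{four}\sl
Let $Y_1,\dots,Y_4$ range over four twist spaces, none with axis $r$, and read them in the channel $r$. Then $\tr(Y_1Y_2Y_3Y_4)-\tr(Y_2Y_1Y_3Y_4)$ is not identically zero. The same holds with a further factor $P$ in both traces.
\end{lem}

\begin{proof}
An antisymmetric operator is orthogonal to a symmetric one, so the difference equals $\frac12\tr([Y_1,Y_2][Y_3,Y_4])$. Both $P$ and $Q$ commute with $W_0$. By lemma \ref{DE} we can make each commutator a non-zero multiple of $\Omega$.
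\end{proof}

Any two of the three cyclic orders of four objects, taken up to reversal, differ by an exchange of neighbours. So lemma \ref{four} distinguishes all three.

Let $\cM\subset W_0$ be the smallest subspace which contains the matchings and is invariant under every $C_c$. It contains all twist spaces and is preserved by permutations of the ends. Any subspace of $\cM$ which contains one matching and is invariant under every $C_c$ is equal to $\cM$.

Consider a rational template, and fix the parities of its twist regions. Let $c_j$ be the channel along its $j$th twist region, so that $c_{j+1}\ne c_j$. Let $\tau_j$ be the exchange of the two ends twisted by that region if it is odd, and the identity if it is even. Define subspaces of $\cM$ by
\begin{equation}\label{R}
R_j=\operatorname{span}\{\,\tau_jf(C_{c_j})\,w\ :\ w\in R_{j-1},\ f\text{ a polynomial}\,\},
\end{equation}
where $R_0$ is spanned by the parallel smoothing of the first region.

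\begin{lem}\label{long}\sl
For $j\ge1$ the space $R_j$ contains a twist space with axis $c_j$. For $j\ge3$ it is equal to $\cM$.
\end{lem}

\begin{proof}
The first statement is clear for $j=1$. It follows for $j+1$ because $R_j$ then contains $m_{c_j}$.

The space $\tau_2R_2$ is the direct sum of the projections of $R_1$ to the eigenspaces of $C_{c_2}$. Apply lemma \ref{DE} in the channel $c_2$. The identity projects non-trivially to every eigenspace. The operator $\alpha D+\beta Q$ gives a second dimension in each $2$--dimensional eigenspace. In the $4$--dimensional eigenspace the three operators of the lemma are independent, since two of them do not commute. By (\ref{dims}) we have $\dim R_2\ge14$, while $\dim\cM\le15$.

If $R_2\ne\cM$ then $R_2$ is not invariant under all three Casimir operators. It is invariant under $C_{c_2}$ and the three have scalar sum, so it is not invariant under $C_{c_3}$. Hence $\dim R_3>\dim R_2$, and $R_3=\cM$. Once $R_j=\cM$ the same is true at every later stage.
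\end{proof}

\section{The Kauffman bracket for twisted diagrams}

Put $\delta=-A^2-A^{-2}$. For $T\subset I$ let $k(T)$ be the number of circles obtained from the template $\Gamma$ by taking the parallel smoothing on $T$ and the capped smoothing elsewhere. Write $u$ for the capped $2$--tangle. In the Kauffman bracket skein a region of $n$ half twists is equal to
\[
(-A^{-3})^n\bigl(u/\delta+(-A^4)^n(1-u/\delta)\bigr).
\]
With $n(S)=\sum_{e\in S}n_e$, the bracket of $K(\Gamma,n)$ is therefore $(-A^{-3})^{n(I)}$ times
\begin{equation}\label{bracket}
\sum_{S\subset I}c(S)\,(-A^4)^{n(S)},\qquad\text{where}\quad
c(S)=\sum_{T\subset S}(-1)^{|S|-|T|}\,\delta^{\,k(T)+|T|-t}.
\end{equation}
Let $\cS$ be the collection of sets $S$ with $c(S)\ne0$.

\begin{lem}\label{corners}\sl
If $\Gamma$ is prime and twist-reduced then $\cS$ contains $\emptyset$, $I$ and every $I-\{e\}$.
\end{lem}

\begin{proof}
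Let $H$ be the graph whose vertices are the circles of the all-capped state, with an edge joining the two caps at each $e\in I$. The circles and these edges form a connected plane graph. A minimal edge cut of $H$ is thus cut out by a simple closed curve which meets $\Gamma$ only at the corresponding vertices, across the parallel strands. Primeness excludes a cut of one edge, and twist-reduction excludes a cut of two. So the three kinds of set in the statement span subgraphs of $H$ without bridges.

Each change of smoothing alters the number of circles by $1$. Hence $k(T)+|T|\ge k(\emptyset)$, with equality exactly when $T$ is a forest in $H$. The coefficient of $\delta^{k(\emptyset)-t}$ in $c(S)$ is then $\pm\sum(-1)^{|T|}$, summed over the forests $T\subset S$. Up to sign this is the value at $(0,1)$ of the Tutte polynomial of the subgraph $S$, which is positive when there are no bridges.
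\end{proof}

\begin{thm}\label{jones}\sl
Let $\Gamma$ and $n$ be as in theorem \ref{main}, with $M$ large enough. Suppose that the knot $K(\Gamma',n')$ has the same Jones polynomial as $K(\Gamma,n)$, where $\Gamma'$ is any template with $t'\le t$ vertices. Then $t'=t$, and the vertices of $\Gamma'$ can be labelled by $I$ so that $n'=n$ and $k'(T)=k(T)$ for all $T\subset I$. The two diagrams have the same writhe.
\end{thm}

\begin{proof}
Here `bounded' and $O(1)$ refer to bounds which depend only on $t$, while `large' means exceeding a bound which tends to infinity with $M$. By hypothesis
\begin{equation}\label{equal}
\sum_{S\in\cS}c(S)(-A^4)^{n(S)}=\pm A^w\sum_{S'\in\cS'}c'(S')(-A^4)^{n'(S')}
\end{equation}
for some integer $w$. After multiplication by $\delta^t$, each term is a non-zero Laurent polynomial whose exponents lie within a bounded distance of $4n(S)$, or of $w+4n'(S')$. We call these polynomials blocks.

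The blocks on the left are far apart, as $n$ is generic, so each must overlap a block on the right. Apply this to $I$ and $I-\{e\}$, using lemma \ref{corners}, and subtract. We get
\[
n=Bn'+O(1),
\]
where $B$ is a $t\times t'$ matrix with entries $0,\pm1$. If $B$ had rank less than $t$ there would be a bounded non-zero integer row vector $k$ with $kB=0$, and $k\cdot n$ would be bounded. So $t'=t$ and $B$ is invertible. Then $n'=B^{-1}n+O(1)$, and $|k\cdot n'|$ is large for every bounded non-zero integer vector $k$. The blocks on the right are thus also far apart. It follows that (\ref{equal}) holds block by block, under a bijection $S\mapsto S'$ from $\cS$ to $\cS'$.

Write $1_S$ for the indicator row vector of $S$. For $S_1,S_2\in\cS$ we have $n(S_1)-n(S_2)=n'(S_1')-n'(S_2')+O(1)$. The genericity of $n'$ now gives
\begin{equation}\label{affine}
(1_{S_1}-1_{S_2})B=1_{S_1'}-1_{S_2'} .
\end{equation}
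So for any column $b$ of $B$ the numbers $1_S\cdot b$, with $S\in\cS$, differ by at most $1$. Comparing $I-\{e\}$ with $I-\{f\}$ shows that $b$ cannot have entries of opposite signs. Comparing $I$ with $\emptyset$ then shows that it has only one non-zero entry. Hence $B$ is a signed permutation matrix, and we label the vertices of $\Gamma'$ to make it diagonal.

Let $F$ be the set where the diagonal entry is $-1$. By (\ref{affine}), $S'$ is the symmetric difference of $S$ and $F$. In particular $c'(F)$ is a signed power of $A$ times $c(\emptyset)$. Choose $A$ with $\delta=1$. By (\ref{bracket}) we then have $c(\emptyset)=1$, while $c'(F)=0$ unless $F$ is empty. So $F=\emptyset$ and $S'=S$.

Both $c(S)$ and $c'(S)$ are unchanged when $A$ is replaced by $A^{-1}$. Equality of the blocks therefore forces $4n(S)=w+4n'(S)$ for all $S\in\cS$. The set $\emptyset$ gives $w=0$, and the sets $I$ and $I-\{e\}$ give $n'=n$. The sign in (\ref{equal}) is $+$, by setting $\delta=1$ in the block for $\emptyset$. So $c'=c$, and M\"obius inversion in (\ref{bracket}) gives $k'=k$. The writhes agree because $w=0$ and $n'=n$.
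\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Write $K'=K(\Gamma',n)$ as in theorem \ref{jones}, and let $G$ and $G'$ be checkerboard graphs of the two templates. Their edges are labelled by $I$. The spanning trees of a checkerboard graph correspond to the states with one circle, by taking the edges at which the smoothing joins the shaded regions. Since $k'=k$, there is a fixed set $Z\subset I$ such that the spanning trees of $G'$ are the symmetric differences of $Z$ with the spanning trees of $G$. Here $Z$ is the set of vertices at which the parallel smoothing joins shaded regions in just one of the templates.

All spanning trees of $G'$ have the same size. So all spanning trees of $G$ meet $Z$ in the same number of edges, which means that $Z$ is a union of blocks of $G$. As $\Gamma$ is prime, $G$ is $2$--connected, and $Z$ is $\emptyset$ or $I$. By changing the shading of $\Gamma'$ we may take $Z=\emptyset$. Then $G$ and $G'$ have the same cycle matroid, and each twist region lies in the same way relative to the shading in both templates. By (F1) the templates are related by mutations, and these carry the twist regions with them.
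\end{proof}

The final sentence of theorem \ref{main} follows from the rest, since (F2) shows that an alternating knot $K'$ with the Jones polynomial of $K$ has twist number at most $t$.

For part (b) we must allow for mutations which break up the rational tangles of $\Gamma$. These can be undone by flypes.

\begin{lem}\label{flype}\sl
Suppose that $\Gamma$ has skeleton $\Sigma$, and that $\Gamma'$ is related to $\Gamma$ as in the proof above. Then $K(\Gamma',n)$ is isotopic to a diagram of the same writhe, made by putting the same rational tangles into a graph $\Sigma'$. The checkerboard graphs of $\Sigma$ and $\Sigma'$ have the same labelled cycle matroid, and each tangle lies in the same way relative to the shading in both.
\end{lem}

\begin{proof}
We assemble the rational tangles from the inside, one twist region at a time. Suppose that some initial parts of them have been collapsed to single vertices in both graphs, and that the matroids still agree. Let $a$ be one of these vertices, and let $e$ be the next twist region to be added to it.

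In the first graph $a$ and $e$ bound a $2$--gon, so the corresponding edges are in series or in parallel. The same is then true in the second graph. This gives a simple closed curve through $a$ and $e$ which cuts across the twist at $e$. So the second diagram is a ring of four tangles $a,F,e,F'$, twisted along the ring at $e$. A flype moves $e$ past $F$, turning $F$ over if $n_e$ is odd. It changes neither the knot, the writhe nor the matroid.

Now $a$ and $e$ can be collapsed to one vertex in both graphs. The two resulting rational tangles differ at most by one of the three rotations, and so they are the same.
\end{proof}

\section{$SU(3)$ networks for mutants}

A \emph{network} is an abstract connected $4$--valent graph with labelled vertices, in which the three channels at each vertex have been named. Isomorphisms must preserve labels and names. The names identify the four half-edges at a vertex with the ends of a tangle, up to the permutations $\rho_c$. So if a tensor in $W_0$ is placed at each vertex we can contract along the edges, and obtain the \emph{value} of the network.

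Placing a matching at a vertex \emph{resolves} it, by joining up its half-edges in pairs. When every vertex is resolved the value is $27^k$, where $k$ is the number of closed curves which result.

A shaded skeleton is a network. Its channels are named according as the matching joins the shaded regions, joins the unshaded regions, or crosses over.

\begin{lem}\label{limit}\sl
Put the same rational templates into two skeletons $\Sigma$ and $\Sigma'$, with $t$ twist regions in all, and use the same $M$--generic $n$, with $M$ large in terms of $t$. Suppose that the diagrams are knots with the same writhe and the same invariant $J$. Then $\Sigma$ and $\Sigma'$ have the same value whenever each vertex carries a tensor from the space $R_\ell$ of its rational template.
\end{lem}

\begin{proof}
Write $\check R$ for the $R$--matrix. For $n_e$ of a fixed parity $\epsilon\in\{0,1\}$, (F3) gives
\[
\check R^{\,n_e}=\sum_\theta s^{(\theta-16)n_e}\,\Pi_\theta ,
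\]
where $\theta$ runs through the nine Casimir eigenvalues and $\Pi_\theta$ depends only on $\epsilon$. At $h=0$ the operator $\Pi_\theta$ becomes $P^\epsilon$ times the projection to the $\theta$--eigenspace. By Vandermonde's determinant $\Pi_\theta$ is also a combination of $\check R^{\epsilon},\check R^{\epsilon+2},\dots,\check R^{\epsilon+16}$ with coefficients rational in $s$.

The framed invariant of the first diagram is therefore
\[
s^{-16n(I)}\sum_{\vartheta}a(\vartheta)\,s^{\vartheta\cdot n},
\]
where $\vartheta$ assigns an eigenvalue to each twist region. Each $a(\vartheta)$ is a rational function of $s$, regular at $s=1$, which depends on $n$ only through its parities. There is a similar formula with coefficients $a'(\vartheta)$ for the second diagram. Only finitely many of these functions occur for a given $t$, so they have a common denominator and numerators of bounded degree. The numbers $\vartheta\cdot n$ are far apart, and the framed invariants are equal. Hence $a(\vartheta)=a'(\vartheta)$ for every $\vartheta$.

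Now set $s=1$. The two sides become the values of $\Sigma$ and $\Sigma'$ on tensors built as in (\ref{R}), with each $f(C_{c_j})$ a spectral projection. These tensors span the spaces $R_\ell$.
\end{proof}

By lemma \ref{long} every tensor in $\cM$ is available at every vertex of the skeleton of a long template. We shall show that this is enough to reconstruct the network.

In what follows a \emph{tangle} is a piece of a network with four ends. A \emph{chain} in the channel $c$ is a tangle whose vertices are composed one after another, as operators read in that channel. A single vertex is a chain in every channel. A chain in the channel $c$ is carried to itself by $\rho_c$, preserving labels and names. The other two permutations reverse its order.

Suppose that the vertices of a tangle have been resolved to leave two arcs and no closed curves. Record each vertex as a chord between the two points where it was resolved. A chord is \emph{joining} if it has an end on each arc, and \emph{inner} otherwise. To erase a chord is to resolve its vertex in the chosen way. The other two resolutions at a joining chord also leave just two arcs, and they connect the four ends by the other two matchings.

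\begin{lem}\label{tangle}\sl
Let $G$ be a tangle which can be resolved into two arcs with at least one joining chord. Suppose that no set of its vertices has just two edges leaving it, and let $r$ be a channel. Then either $G$ is a chain in a channel other than $r$, or some resolution of all but two of its vertices leaves a chain of two vertices in the channel $r$.
\end{lem}

\begin{proof}
By changing the resolution at a joining chord, we may suppose that the arcs connect the ends as $m_r$ does.

Suppose that there are inner chords. If none of them crossed a joining chord, then a connected family of inner chords would span an interval with no chord leaving it, and this would be attached by only two edges. So some inner chord $z$ encloses an end of some joining chord $x$. Erase all other chords. Then $z$ is attached to both ends of one arc, $x$ is attached to both ends of the other, and they are joined by two edges. This is a chain in the channel $r$.

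Suppose instead that all chords are joining, and orient the arcs. If the chords meet the two arcs in the same order, or in opposite orders, then $G$ is a chain in one of the two channels $c,c'$ other than $r$. If not, there are three chords whose order is neither preserved nor reversed. After erasing the rest we have a chain $x,y$ in one of these channels, say $c$, composed with a vertex $z$ in the channel $c'$. Resolve $z$ so that it exchanges the two ends in a pair of $c'$. This exchange interchanges the channels $c$ and $r$, so $x,y$ becomes a chain in the channel $r$.
\end{proof}

\begin{thm}\label{network}\sl
Let $N$ and $N'$ be networks on the same set of vertices, with $N$ $4$--edge-connected. If they have the same value for every assignment of tensors from $\cM$, then they are isomorphic.
\end{thm}

\begin{proof}
Every complete resolution gives the same number of curves in $N$ as in $N'$. Choose one which gives a single curve, and record the two networks as chord diagrams on a circle. Of the other two resolutions at a vertex, one splits the curve and one does not, and their names agree in $N$ and $N'$. So it is enough to show that the labelled chord diagrams agree, up to rotation and reflection.

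Two chords cross exactly when splitting at both gives one curve rather than three. The diagrams thus have the same intersection graph $\Lambda$. An edge cut of size two is the same thing as a division of the circle into two arcs, each containing chords, with no chord between them. So $4$--edge-connectedness is equivalent to the connectedness of $\Lambda$.

We use induction on the number of vertices, the case of one vertex being clear. Choose $v$ so that $\Lambda-v$ is connected. Erasing $v$ leaves two networks which satisfy the hypothesis, so we may identify their chord diagrams. Draw on this common diagram both the chord $v$ of $N$ and the chord $v$ of $N'$. Their four ends cut the circle into four arcs. Every other chord crosses both of the two or neither, so no chord connects adjacent arcs. The two pairs of opposite arcs therefore form tangles $F$ and $G$, connected by four edges. The vertex $v$ lies on two of these edges in $N$, and on the other two in $N'$.

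If $F$ or $G$ has no chords then the two positions of $v$ are the same, as $v$ is not isolated in $\Lambda$. So suppose that both have chords. Since $\Lambda-v$ is connected, both satisfy the hypotheses of lemma \ref{tangle}. Read them in the channel $r$ given by the two pairs of edges. With $Y$ placed at $v$, the networks are
\[
N:\ \tr(FYG),\qquad\qquad N':\ \tr(FGY).
\]
The channels at $v$ are named in the same way in the two expressions. Indeed the chosen resolution is $Y=1$ in both. When $F$ and $G$ are resolved they are matchings, and the three matchings commute, so the same choice of $Y$ splits the curve in both.

There are now three cases.

(i) \emph{One of the tangles, say $G$, can be resolved to a chain $Y_1Y_2$ in the channel $r$.} Erase all but one joining chord of $F$, leaving a vertex $Y_0$. The networks become $\tr(Y_0YY_1Y_2)$ and $\tr(Y_0Y_1Y_2Y)$. These are different cyclic orders, even up to reversal. The space $\cM$ contains all twist spaces, so lemma \ref{four} contradicts the equality of values.

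If (i) does not occur then, by lemma \ref{tangle}, both $F$ and $G$ are chains in channels other than $r$.

(ii) \emph{They are chains in the same channel $c\ne r$.} The anti-automorphism $\rho_c$ carries each of $F$, $G$ and the vertex $v$ to itself. Applied to the whole ring it is an isomorphism from the network $\tr(FGY)$ to the network $\tr(YGF)=\tr(FYG)$. So $N$ and $N'$ are isomorphic.

(iii) \emph{Each has at least two vertices, and they are chains in different channels $c$ and $c'$, neither equal to $r$.} Shorten each to a chain of two vertices, and put $Y=P$. Then $G_1=PG$ is a chain in the same channel $c$ as $F$, and $GP=\rho_r(G_1)$ is this chain reversed. The networks become $\tr(FG_1)$ and $\tr(F\rho_r(G_1))$. Read in the channel $c$, each is a closed chain of four vertices, and they differ by the exchange of two neighbours. This again contradicts lemma \ref{four}.

Only (ii) is possible, and the induction is complete.
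\end{proof}

\begin{lem}\label{plane}\sl
If two prime skeletons are isomorphic as networks, then filling them with the same rational tangles gives the same link.
\end{lem}

\begin{proof}
The isomorphism preserves the pairs of opposite edges at each vertex. It therefore extends to the cubic plane graphs made by replacing each vertex with a small square. These are $3$--connected, since the skeletons are prime. By (F1) the isomorphism is induced by a homeomorphism of $S^2$. Extend this to an orientation-preserving homeomorphism of $S^3$, exchanging the two sides of $S^2$ if necessary. At each vertex it preserves the named channels, so it acts on the tangle there by the identity or one of the three rotations. A rational tangle is unchanged by these.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(b)]
By theorem \ref{jones} and lemma \ref{flype}, the knots $K$ and $K'$ come from the same rational tangles in skeletons $\Sigma$ and $\Sigma'$, with the same matroid and the same writhe. Lemma \ref{limit} applies to them.

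If $\Gamma$ is long then lemma \ref{long} and theorem \ref{network} show that $\Sigma$ and $\Sigma'$ are isomorphic networks. So $K'=K$ by lemma \ref{plane}.

If $\Gamma$ is Montesinos then the matroid shows that $\Sigma'$ is also a necklace, with its vertices permuted. Let $r$ be the channel along the necklace. In each rational template, either the last twist region or the one before has a channel other than $r$. By lemma \ref{long} and (\ref{R}), the space $R_\ell$ at each vertex contains a twist space whose axis is not $r$. In particular it contains $1$ or $P$, read in the channel $r$. Use these to resolve all but four of the vertices. By lemma \ref{four}, any four vertices have the same cyclic order, up to reversal, in the two necklaces. This determines the whole cyclic order up to reversal, and again $K'=K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{slopes}]
Mutations of the skeleton give finitely many labelled skeletons $\Sigma'$, and they preserve the writhe of a knot diagram. By lemma \ref{plane} we need only consider one $\Sigma'$ which is not isomorphic to $\Sigma$ as a network. We must show that the fillings for which the two knots have the same $J$ have density zero.

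Let $\Phi$ be the free group generated by the horizontal and vertical full twists. It acts on slopes as the level $2$ subgroup of $PSL(2,\Z)$. Its three orbits correspond to the three ways in which a rational tangle can connect its ends. Some choices of orbits give a knot, by taking an Euler circuit of $\Sigma$, so the fillings which give knots have positive density. Fix such a choice, with a base tangle at each of the $m$ vertices. The fillings in question are the images of the base filling under $g\in\Phi^m$. Let $\Delta(g)$ be the difference of the framed invariants for $\Sigma$ and $\Sigma'$.

Each orbit contains the tangles from a rational template of length $3$ with suitable parities. By lemmas \ref{long} and \ref{limit} and theorem \ref{network}, $\Delta$ is non-zero for generic twisting in these templates. So for some $d$ the coefficient $\Delta_d(g)$ of $h^d$ is not identically zero.

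A full twist acts as $1+O(h)$ on the invariants of tangles. Hence $\Delta_d$ is a matrix coefficient of a unipotent representation of $\Phi^m$. It is thus a non-zero polynomial, with rational coefficients, in the Mal'cev coordinates of a torsion-free nilpotent quotient. Its zero set has Haar measure zero in the pro-$p$ completion of that quotient, for any prime $p$. Given $\varepsilon>0$, we can therefore find a normal subgroup $\Phi_0$ of finite index in $\Phi$ such that the set $\{g:\Delta(g)=0\}$ meets a proportion at most $\varepsilon$ of the cosets of $\Phi_0^m$.

Whether $\Delta(g)$ vanishes depends only on the slopes. So the bad fillings lie in a proportion at most $\varepsilon$ of the $\Phi_0^m$--orbits within our $\Phi^m$--orbit. By (F5) these orbits have equal density, and the bad fillings have upper relative density at most $\varepsilon$.
\end{proof}

\medskip
Theorem \ref{main}(a) covers every prime twist-reduced template, but we have not proved (b) for all of them. A single odd twist region supplies its capped smoothing and a crossing, but not its parallel smoothing, while lemma \ref{tangle} uses all three resolutions. When such regions sit at the vertices of a Conway polyhedron, further evaluations of $SU(3)$ networks appear to be needed. Nor do these methods decide whether quantum invariants separate every individual pair of distinct mutants. They show that, in each long or Montesinos family, the exceptions lie on finitely many hyperplanes.

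\end{document}
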